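\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\bnu}{\boldsymbol{\nu}}

\begin{document}

\begin{center}
{\large\bf A SHORT PROOF OF THE BURNASHEV--YAMAMOTO BOUND\\
FOR A GAUSSIAN CHANNEL WITH NOISY FEEDBACK}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\normalsize
A nonexponential number of messages is sent over a Gaussian channel
with power $A$, whose outputs return to the transmitter in Gaussian
noise of variance $\sigma^2$. By a theorem of Burnashev and Yamamoto,
one switching moment suffices to attain the error exponent
$A(1-\sigma^2)/3$. We prove this with a different second phase, in
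which the transmitter sends the direction of the noise it has
observed. The analysis consists of one inequality between Euclidean
norms and one $\chi^2$ tail estimate. It gives the larger exponent
$A(1+\sigma^2)/(3+4\sigma^2)$, which exceeds the no-feedback value
$A/4$ for every $\sigma$.
\end{quotation}

\vskip 0.7cm

\begin{center}
{\large\bf \S\,1. Introduction and main result}
\end{center}

This paper gives a short proof of the main theorem of \cite{BY14} and
improves its bound. At time $t$ the transmitter sends a real number
$x_t$. The receiver gets $y_t$, and the transmitter learns $z_t$
before its next input, where
\begin{equation}\label{chan}
y_t=x_t+\xi_t,\qquad z_t=y_t+\sigma\eta_t,\qquad t=1,\ldots,n.
\end{equation}
Here $\sigma>0$ is fixed and all $\xi_t,\eta_t$ are independent
${\cal N}(0,1)$ random variables. For every message and every
realization of the noise the inputs must obey
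\begin{equation}\label{constr}
\sum_{t=1}^{n}x_t^2\le nA.
\end{equation}
There are $M=e^{o(n)}$ messages $\theta_1,\ldots,\theta_M$, and
$P_{\rm e}=\max_i P(e|\theta_i)$ denotes the decoding error
probability. We study the exponent $\limsup n^{-1}\ln(1/P_{\rm e})$
as $n,M\to\infty$. Its best value is $A/4$ without feedback
\cite{Sh} and $A/2$ with noiseless feedback \cite{Pin}.

Burnashev and Yamamoto showed that noisy feedback also helps, first
for the binary symmetric channel \cite{BY08}. At a fixed ``switching
moment'' their transmitter changes the code so as to separate the two
most probable messages. Xiang and Kim \cite{XK} carried this over to
the channel \eqref{chan}, where for small $\sigma$ it gains 14.3\%
over $A/4$. The gain is 23.6\% in \cite{BY12}, which looks at three
messages and also obtains a positive gain for every $\sigma$. In
\cite{BY14} two, three or four messages are selected by means of
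thresholds, and the stated gain is 33.3\%. These results are reviewed
in \cite{PD}. We know of no later proof of the last one.

The analysis in \cite{BY12,BY14} is long because the receiver does not
know which messages were selected. Each possible selection leads to
its own probability estimate and its own constrained minimization.
Our transmitter neither ranks nor selects messages, so there are no
cases to distinguish.

We write $(\bx,\by)$ for the Euclidean inner product and $\|\bx\|$ for
the norm. As in \cite[\S\,2]{BY14}, a \emph{transmission method with
one switching moment} has the following form. Fix energies $A_1,A_2$
with $A_1+A_2=nA$. During the first half of the time (phase I) a fixed
code $\{\bx_i'\}$ with $\|\bx_i'\|^2=A_1$ is used, and the transmitter
observes a block $\bz'$. Depending on $\bz'$, it takes from a
prearranged family ${\cal K}$ a code $\{\bx_i''\}$ with
$\|\bx_i''\|^2=A_2$, which it uses during the second half (phase II).
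Let $F_1(A,\sigma)$ be the best exponent of such methods.

\medskip
{T h e o r e m}. {\it Let $M\to\infty$ and $\ln M=o(n)$ as
$n\to\infty$. Then for all $A>0$ and $\sigma>0$}
\begin{equation}\label{main}
F_1(A,\sigma)\ \ge\ \frac{A(1+\sigma^2)}{3+4\sigma^2}
\ \ge\ \frac{A(1-\sigma^2)}{3}.
\end{equation}

The last expression is the bound of \cite{BY14}. The middle one equals
$\frac A4\bigl(1+\frac1{3+4\sigma^2}\bigr)$, so the same proof shows
that feedback helps at every noise level. For large $\sigma$ the
relative gain is about $1/(4\sigma^2)$, against $1/(56\sigma^2)$ in
\cite{BY12}.

\medskip
{\it Remark} 1. Our family ${\cal K}$ differs from the particular one
analysed in \cite{BY14}, and we do not assert \eqref{main} for that
family. In fact, with the parameters chosen there, it falls slightly
short of $A(1-\sigma^2)/3$ for small $\sigma$ (see Remark 4).

\medskip
{\it Remark} 2. The two phases, the division of energy and the use of
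nearly orthogonal codes come from \cite{BY12,BY14}. Sending the
observed noise back through the forward channel is the idea of
Schalkwijk and Kailath \cite{SK} and of Pinsker \cite{Pin}. Xiang and
Kim \cite[Sec.~III]{XK} apply it with noisy feedback and, as we do,
use only $o(n)$ time instants and a $\chi^2$ tail bound. Their scheme
is linear and uses feedback many times, and for fixed $\sigma$ its
exponent tends to zero as $M\to\infty$. Inequality \eqref{DW} is a
form of the Dunkl--Williams inequality \cite{DW}. What we add is the
normalization of the whole noise vector to a fixed length, together
with the Lemma of \S\,3.

\medskip
The method is defined in \S\,2 and the Theorem is proved in \S\,3.
The proof does not rely on any of the results cited.

\begin{center}
{\large\bf \S\,2. Transmission/decoding method}
\end{center}

Put
\begin{equation}\label{par}
A_2=\frac{nA}{3+4\sigma^2},\qquad A_1=2(1+2\sigma^2)A_2,\qquad
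m=\bigl\lceil\sqrt{n\ln M}\,\bigr\rceil,\qquad
\varepsilon=2\sqrt{\frac{\ln M}{m}}.
\end{equation}
Then $A_1+A_2=nA$. Since $\ln M=o(n)$, we have $m=o(n)$ and
$\varepsilon\to0$. Take $n$ so large that $2m\le n$ and
$\varepsilon<1$. Only the first $m$ instants of each phase are used.
At all other instants the input is zero and the output is ignored.
Thus the blocks of each phase are vectors in $\mathbb{R}^m$.

\medskip
{\bf Transmission}. {\sl Phase I}. We use any code with
\begin{equation}\label{code}
\|\bx_i'\|^2=A_1,\qquad
\|\bx_i'-\bx_j'\|^2\ge2(1-\varepsilon)A_1,\quad i\ne j.
\end{equation}
To see that one exists, let all coordinates be independent and equal
to $\pm\sqrt{A_1/m}$ with probability $1/2$ each. For $i\neq j$,
Chernoff's bound gives
$$
{\mathbf P}\{(\bx_i',\bx_j')>\varepsilon A_1\}
\le e^{-m\varepsilon^2}(\cosh\varepsilon)^m
\le e^{-m\varepsilon^2/2}=M^{-2}.
$$
There are fewer than $M^2$ pairs, so \eqref{code} holds with positive
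probability.

{\sl Phase II}. Let $\bu(\bw)=\bw/\|\bw\|$ for $\bw\ne0$, and let
$\bu(0)$ be a fixed unit vector. The codeword of $\theta_i$ is
\begin{equation}\label{rule}
\bx_i''=\sqrt{A_2}\;\bu(\bz'-\bx_i').
\end{equation}
Its energy is $A_2$ for every $\bz'$, so \eqref{constr} holds.

\medskip
{\it Remark} 3. If $\bz'$ is the centroid of $k\ge2$ orthogonal
codewords, then \eqref{rule} assigns a regular simplex to these $k$
messages. The simplices with $k=2,3,4$ used in \cite{BY14} thus arise
from a single formula, which also interpolates between them.

\medskip
{\bf Decoding}. Let $\bxi'$ and $\bet'$ be the forward and feedback
noise blocks of phase I, and let $\bxi''$ be the forward noise block
of phase II. Together they form a standard Gaussian vector
$\bnu=(\bxi',\bet',\bxi'')\in\mathbb{R}^{3m}$. If $\theta_i$ is sent,
then $\bz'-\bx_i'=\bxi'+\sigma\bet'$, so the receiver gets
\begin{equation}\label{out}
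(\by',\by'')=Y_i(\bnu)=\Bigl(\bx_i'+\bxi',\ \
\sqrt{A_2}\;\bu(\bxi'+\sigma\bet')+\bxi''\Bigr).
\end{equation}
Define the decoding regions\footnote{They are Borel sets. The two
parts of the ball on which $\bxi'+\sigma\bet'$ is zero and nonzero are
countable unions of compact sets, and $Y_i$ is continuous on each
part.}
\begin{equation}\label{reg}
{\cal D}_i=\{Y_i(\bnu):\ \|\bnu\|<r\},\qquad
r^2=\frac{(1-\varepsilon)(A_1+2A_2)}{2}.
\end{equation}
We show next that they are disjoint. The receiver decides for
$\theta_i$ if its output lies in ${\cal D}_i$, and for $\theta_1$ if
the output lies in none of the regions.

\begin{center}
{\large\bf \S\,3. Decoding regions and error probability $P_{\rm e}$.\\
Proof of Theorem}
\end{center}

Suppose two messages produce the same output. The cheapest way for
this to happen on phase I is by two opposite noise vectors, but then
\eqref{rule} gives opposite codewords on phase II. The Lemma shows
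that whatever the noise saves on phase II by choosing other
directions, it has to spend on phase I.

\medskip
L e m m a. {\it If $i\ne j$ and $Y_i(\bnu_1)=Y_j(\bnu_2)$, then
$\|\bnu_1\|^2+\|\bnu_2\|^2\ge2r^2$. In particular, the regions
${\cal D}_1,\ldots,{\cal D}_M$ are disjoint.}

\medskip
P r o o f. For $k=1,2$ write $\bnu_k=(\bxi_k',\bet_k',\bxi_k'')$, and
put
$$
\bw_k=\bxi_k'+\sigma\bet_k',\qquad \bu_k=\bu(\bw_k),\qquad
c=\tfrac12\|\bu_1+\bu_2\|\in[0,1].
$$
Equating the two components of \eqref{out}, we get
\begin{align}
\|\bxi_1'-\bxi_2'\|^2&=\|\bx_i'-\bx_j'\|^2\ge2(1-\varepsilon)A_1,
\label{one}\\
\|\bxi_1''-\bxi_2''\|^2&=A_2\|\bu_1-\bu_2\|^2=4A_2(1-c^2).
\label{two}
\end{align}
Since $\bw_k=\|\bw_k\|\bu_k$ and
$(\bu_k,\bu_1+\bu_2)=1+(\bu_1,\bu_2)=2c^2$, we have
$$
2c^2\bigl(\|\bw_1\|+\|\bw_2\|\bigr)=(\bw_1+\bw_2,\bu_1+\bu_2)
\le2c\,\|\bw_1+\bw_2\|.
$$
Hence (trivially if $c=0$)
\begin{equation}\label{DW}
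c\,\|\bw_1-\bw_2\|\le c\bigl(\|\bw_1\|+\|\bw_2\|\bigr)
\le\|\bw_1+\bw_2\|.
\end{equation}
By the triangle inequality, the bound $c\le1$ and \eqref{DW},
\begin{align*}
c\,\|\bxi_1'-\bxi_2'\|
&\le c\,\|\bw_1-\bw_2\|+\sigma\|\bet_1'-\bet_2'\|\\
&\le\|\bxi_1'+\bxi_2'\|+\sigma\|\bet_1'+\bet_2'\|
+\sigma\|\bet_1'-\bet_2'\|.
\end{align*}
Apply the Cauchy--Schwarz inequality to the last sum, and then use
\eqref{one} and \eqref{par}:
\begin{equation}\label{three}
\|\bxi_1'+\bxi_2'\|^2+\|\bet_1'+\bet_2'\|^2+\|\bet_1'-\bet_2'\|^2
\ge\frac{c^2\|\bxi_1'-\bxi_2'\|^2}{1+2\sigma^2}
\ge4(1-\varepsilon)A_2c^2.
\end{equation}
The left sides of \eqref{one}, \eqref{two} and \eqref{three} consist
of five of the six terms that make up
$\|\bnu_1+\bnu_2\|^2+\|\bnu_1-\bnu_2\|^2$. Adding them and using the
parallelogram law, we obtain
$$
2\bigl(\|\bnu_1\|^2+\|\bnu_2\|^2\bigr)
\ge(1-\varepsilon)\bigl[2A_1+4A_2(1-c^2)+4A_2c^2\bigr]=4r^2.
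\qquad\Box
$$

P r o o f \ o f \ T h e o r e m. By the Lemma, every message is
decoded correctly when $\|\bnu\|<r$. For $0<\delta<1$, Markov's
inequality therefore gives
$$
P_{\rm e}\le{\mathbf P}\{\|\bnu\|\ge r\}
\le e^{-(1-\delta)r^2/2}\,{\mathbf E}\,e^{(1-\delta)\|\bnu\|^2/2}
=\delta^{-3m/2}e^{-(1-\delta)r^2/2}.
$$
Take $\delta=m/n$. Then $\delta\to0$ and $m\ln(1/\delta)=o(n)$. Since
also $\varepsilon\to0$, formulas \eqref{reg} and \eqref{par} yield
$$
-\ln P_{\rm e}\ge\frac{A_1+2A_2}{4}+o(n)
=\frac{nA(1+\sigma^2)}{3+4\sigma^2}+o(n).
$$
This is the first inequality in \eqref{main}. The second holds because
$(1-\sigma^2)(3+4\sigma^2)=3+\sigma^2-4\sigma^4\le3(1+\sigma^2)$.
\qquad$\Box$

\bigskip
{\it Remark} 4. We justify the last claim of Remark 1, which plays no
part in the proof. In \cite{BY14} the phase I code is orthogonal,
$A_1=2A_2=2nA/3$, and a threshold $\tau_2>0.145$ is used. Suppose the
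second and third smallest of the values $\|\bz'-\bx_i'\|^2$ differ by
less than $2A_1\tau_2$. Then the two leading messages are put into a
simplex with three or four vertices, so their phase II codewords are
at squared distance at most $3A_2$.

Consider $\by^*=(3\bx_1'+3\bx_2'+2\bx_3')/8$. Its squared distance is
$19A_1/32$ from $\bx_1'$ and $\bx_2'$, $27A_1/32$ from $\bx_3'$, and
$43A_1/32$ from the other codewords. The difference in question is
thus $A_1/4<2A_1\tau_2$. Let ${\cal G}$ be the event that the
coordinates of $\by'-\by^*$ and of $\bet'$ along all $M\le n$ codeword
directions are at most $n^{1/4}$ in absolute value. Under either of
$\theta_1,\theta_2$ it has probability $e^{-19A_1/64+o(n)}$. On
${\cal G}$ the phase I likelihood ratio of these two messages is
$e^{o(n)}$, and $\|\bx_1''-\bx_2''\|^2\le3A_2$ for large $n$. Given
${\cal G}$, even a receiver that knows $\bz'$ therefore confuses them
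with probability at least $e^{-3A_2/8+o(n)}$. Hence
$$
-\ln P_{\rm e}\le\frac{19A_1}{64}+\frac{3A_2}{8}+o(n)
=\frac{31}{96}\,nA+o(n),
$$
and $31/96<(1-\sigma^2)/3$ when $\sigma^2<1/32$. The discrepancy
appears to come from the case $k=3$ in \S\,4 of the arXiv text of
\cite{BY14}. There the correlation ${\mathbf E}(\xi\zeta)$ is taken to
be negative, although the only term common to the two variables enters
both with the same sign. By the Theorem, the bound stated in
\cite{BY14} for one switching moment is nevertheless true.

\end{document}
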